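# Which sets of signals admit stable phase retrieval by frames?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaifari and Grohs proved that no continuous frame for an infinite-dimensional reflexive Banach space does phase retrieval with uniform stability at all unit vectors. We determine exactly which sets of unit vectors do admit a uniformly stable frame. They are the sets in which weak convergence to a nonzero limit implies norm convergence. We also show that the vectors at which a frame has a prescribed local modulus of stability form a σ-compact set. Conversely, every σ-compact set consists of Lipschitz-stable points of some frame. In Hilbert space we construct discrete Parseval frames with sharp constants and moduli. For an injective short-time Fourier phase retrieval problem, uniform stability is equivalent to relative compactness modulo time-frequency shifts.

## 1. Introduction

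### Setting

Let $\mathcal B$ be an infinite-dimensional reflexive Banach space over $\mathbb F\in\{\mathbb R,\mathbb C\}$, with unit sphere $S_{\mathcal B}$. Following [AG], a *Banach frame* consists of:

- a norm-continuous family $(\varphi_\lambda)_{\lambda\in\Lambda}\subset\mathcal B^*$, indexed by a σ-compact space $\Lambda$;
- an *admissible* space $X$, that is, a solid Banach space of functions on $\Lambda$ which contains the indicators of compact sets and in which the compactly supported functions are dense.

The operator $Tx=(\varphi_\lambda(x))_\lambda$ must be an isomorphic embedding of $\mathcal B$ into $X$ with a continuous left inverse.

On a separable infinite-dimensional Hilbert space $H$ we also allow *$L^2$-frames*. These are weakly measurable families for which $T:H\to L^2(\mu)$ is an isomorphic embedding. Such a frame is *discrete* if $L^2(\mu)=\ell^2$, and *Parseval* if $T$ is an isometry. The word *frame* covers both Banach frames and $L^2$-frames.

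Put
$$d(x,y)=\min_{|\tau|=1}\|x-\tau y\|,\qquad \Delta(x,y)=\big\||Tx|-|Ty|\big\|.$$
A frame *does phase retrieval* if $\Delta(x,y)=0$ implies $d(x,y)=0$. Given $K\subset \mathcal B$, the frame is

- *uniformly stable at $K$* if $x_n\in K$, $y_n\in\mathcal B$ and $\Delta(x_n,y_n)\to0$ imply $d(x_n,y_n)\to0$;
- *$C$-stable at $K$* if $d(x,y)\le C\Delta(x,y)$ for all $x\in K$ and $y\in\mathcal B$;
- *Lipschitz stable at $K$* if it is $C$-stable at $K$ for some $C$.

As in [GR, APTW, FG], the competitor $y$ is unrestricted. A *modulus* is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$.

### Best previous results

**Instability.** Cahill, Casazza and Daubechies [CCD] proved that no discrete frame is uniformly stable at $S_H$. The main theorem of Alaifari and Grohs [AG] extends this to Banach frames. Alharbi, Alshabhi, Freeman and Ghoreishi [AAFG, Theorem 5.2] showed that every $L^2$-frame fails local Lipschitz stability on a dense set. For the short-time Fourier transform (STFT), Alaifari, Pineau, Taylor and Wellershoff [APTW] obtained dense instability even in Sobolev norms, and noted that their proof also handles other moduli.

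**Stability.** Hölder stability on certain cones with compact base was proved in [CCD]. Freeman and Taylor [FT] showed that Lipschitz stability can fail on these cones. They also gave examples where it holds, with both $x$ and $y$ in the cone. Bertolini et al. [BDPRT] found a dense set of Lipschitz-stable points for the Gabor transform. For a fixed frame, Führ and Getter [FG] estimate the stability constant of a vector by a Cheeger constant.

In finite dimensions, Xia, Xu and Xu [XXX] proved that the infimum of the condition numbers is
$$\beta=\sqrt{\frac{\pi}{\pi-2}}\quad(\mathbb F=\mathbb R),\qquad \beta=\sqrt{\frac4{4-\pi}}\quad(\mathbb F=\mathbb C).$$
Stability on an entire infinite-dimensional space is possible for measurements that are not frames [FOPT, LOPT, NPSY].

To my knowledge, there was no necessary and sufficient condition for a set to admit a stable frame, in either the uniform or the pointwise sense. We give both.

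### New results

Call $K\subset S_{\mathcal B}$ **unsplit** if every sequence in $K$ that converges weakly to a nonzero vector converges in norm. In the language of concentration-compactness [L], a sequence may escape entirely, but not partially.

Relatively compact sets are unsplit. So are orthonormal sequences, and orbits of compact sets under time-frequency shifts. The whole sphere is not unsplit, so the following theorem contains the instability theorems of [CCD] and [AG].

**Theorem A.** *Suppose $\mathcal B$ has a Banach frame $\Phi_0$, with $A_0\|x\|\le\|T_0x\|\le B_0\|x\|$. For $K\subset S_{\mathcal B}$ the following are equivalent.*

1. *$K$ is unsplit.*
2. *Some frame is uniformly stable at $K$.*
3. *$\Phi_0$ and its coefficient space can be enlarged to give a Banach frame with $\|T\|\le3B_0$ that does phase retrieval and is $(12/A_0)$-stable at $K$.*

Next we drop uniformity. Let $\operatorname{Stab}(\Phi,\omega)$ be the set of $x$ for which there are $C,r>0$, depending on $x$, such that
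$$d(x,y)\le C\,\omega(\Delta(x,y))\quad\text{whenever }\|x-y\|<r .$$

**Theorem B.**

1. *For every frame $\Phi$ and every modulus $\omega$, the set $\operatorname{Stab}(\Phi,\omega)$ is σ-compact.*
2. *Conversely, suppose $\mathcal B$ has a frame and $E\subset\mathcal B$ is σ-compact. Then some frame does phase retrieval and is Lipschitz stable at each point of $E$. In Hilbert space it can be chosen discrete and Parseval.*

The span of a σ-compact set is σ-compact, hence meagre. Taking $\omega(t)=1/\log(e+1/t)$, we see that *all points of local Hölder stability, for all exponents together, lie in one meagre linear subspace*. A line whose direction is outside that subspace contains at most one such point, so these points also form a Haar null set. This strengthens the density theorem of [AAFG], and part 2 shows that no stronger smallness property holds for all frames.

In Hilbert space we obtain sharp estimates with the usual $\ell^2$ norm.

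**Theorem C.** *Let $K\subset S_H$ be unsplit, let $\varepsilon>0$, and let $\omega$ be any modulus with $\omega(t)/t\to\infty$ as $t\downarrow0$. There is a discrete Parseval frame that does phase retrieval and satisfies*
$$d(x,y)\le\max\{(\beta+\varepsilon)\Delta(x,y),\ \omega(\Delta(x,y))\}\qquad(x\in K,\ y\in H).\tag{1}$$
*If $K$ is relatively compact, the frame can be chosen $(\beta+\varepsilon)$-stable at $K$. Moreover:*

1. *If $K$ contains the unit sphere of a two-dimensional subspace, no $L^2$-frame with $\|T\|\le1$ is $C$-stable at $K$ with $C<\beta$.*
2. *There is an unsplit set at which no $L^2$-frame is Lipschitz stable.*
3. *There is an unsplit set at which some $L^2$-frame is Lipschitz stable, but no discrete frame is.*

Compared with [FT], this covers every compact set of unit vectors, allows arbitrary competitors, and gives the optimal universal constant. It also refines the question that motivated [AG], whether continuous frames can outperform discrete ones. For moduli weaker than Lipschitz they stabilize exactly the same sets. At the Lipschitz endpoint, continuous frames stabilize strictly more.

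Finally, let $\pi(z)$, $z\in\mathbb R^{2n}$, be the time-frequency shifts on $L^2(\mathbb R^n)$.

**Theorem D.** *Let $\|g\|_2=1$, and suppose the STFT $Vf(z)=\langle f,\pi(z)g\rangle$ does phase retrieval (for example, $g$ is Gaussian). Then it is uniformly stable at a set $K$ of unit vectors if and only if $K\subset\bigcup_z\pi(z)K_0$ for some compact $K_0\subset L^2(\mathbb R^n)$.*

**Sources of ideas.** Testing stability on $u\pm v$, with $u$ and $v$ almost disjoint, is the method of [CCD, AG]. Our constructions use a small reference signal, as in [FT], and glue locally determined phases, as in [CDDL]. The main new ingredients are the localization in Lemma 3 and the gluing estimates in Lemmas 5 and 7. Their uniform parts do not depend on where the signal is located.

## 2. The obstruction

**Lemma 1.** *If $\mathcal B$ has a frame, then $\mathcal B$ is separable. There are sets $\Lambda_1\subset\Lambda_2\subset\cdots$, with indicators $\chi_n$, such that each $\chi_nT$ is compact and $\chi_nTx\to Tx$ for every $x$. For an $L^2$-frame, each $\chi_nT$ can be taken Hilbert–Schmidt.*

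*Proof.* For a Banach frame, $\{\varphi_\lambda\}$ is a σ-compact subset of $\mathcal B^*$ that separates points. By reflexivity its span is dense, so $\mathcal B^*$ and $\mathcal B$ are separable.

Let $(x_i)$ be dense in $\mathcal B$. Admissibility gives increasing compact sets $\Lambda_n$ with $\|(1-\chi_n)Tx_i\|\le1/n$ for $i\le n$. Hence $\chi_nTx\to Tx$ for all $x$. A weakly null sequence $(v_j)$ tends to zero uniformly on the norm-compact set $\{\varphi_\lambda:\lambda\in\Lambda_n\}$. Therefore
$$\|\chi_nTv_j\|\le\|\chi_n\|_X\sup_{\lambda\in\Lambda_n}|\varphi_\lambda(v_j)|\to0 .$$
By reflexivity, $\chi_nT$ is compact.

For an $L^2$-frame, fix an orthonormal basis $(e_i)$ and put
$$\Lambda_n=\Big\{\lambda:\ \|\varphi_\lambda\|\le n,\ \ \sum_{i\le n}|\varphi_\lambda(e_i)|^2\ge1/n\Big\}.$$
These sets have finite measure and increase to $\{\lambda:\varphi_\lambda\ne0\}$. Also $\|\chi_nT\|_{HS}^2\le n^2\mu(\Lambda_n)$. ∎

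For scalars, $\big||a+b|-|a-b|\big|\le2\min(|a|,|b|)$. Solidity therefore gives
$$\Delta(u+v,u-v)\le2\|\chi_nTv\|+2\|(1-\chi_n)Tu\|.\tag{2}$$

**Lemma 2.** *Let $u\neq0$ and let $v_j\to0$ weakly. Then $\Delta(u+v_j,u-v_j)\to0$ for every frame. If also $d(u+v_j,u-v_j)\to0$, then $\|v_j\|\to0$.*

*Proof.* For the first claim, let $j\to\infty$ and then $n\to\infty$ in (2). For the second, choose unimodular $\tau_j$ with $(1-\tau_j)u+(1+\tau_j)v_j\to0$. Applying a functional that is nonzero at $u$ gives $\tau_j\to1$. Hence $v_j\to0$ in norm. ∎

**Proof of Theorem A, 2⇒1.** Suppose $x_j\in K$ converges weakly to $u\ne0$. Apply Lemma 2 with $v_j=x_j-u$. ∎

**Proof of Theorem B.1.** The set $\operatorname{Stab}(\Phi,\omega)$ is the union of the closed sets
$$F_N=\{x:\ d(x,y)\le N\omega(\Delta(x,y))\text{ whenever }\|x-y\|<1/N\},\qquad N\in\mathbb N.$$
Let $U$ be a closed ball of radius less than $1/(4N)$ that does not contain $0$. We claim that $F_N\cap U$ is compact.

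Any sequence in $F_N\cap U$ has a subsequence $x_j$ converging weakly to some $u\in U$, and $u\neq0$. Put $y_j=2u-x_j$. Then $\|x_j-y_j\|<1/N$, and $\Delta(x_j,y_j)\to0$ by Lemma 2. Since $x_j\in F_N$, we get $d(x_j,y_j)\to0$. Lemma 2 now gives $x_j\to u$ in norm, proving the claim.

By separability, countably many such balls cover $\mathcal B\setminus\{0\}$. Hence each $F_N$ is σ-compact. ∎

**Remark.** Lemma 2 also applies when both signals are restricted to a closed, bounded, convex, symmetric set $M$. If $M$ is not compact, take $x_j\in M$ converging weakly, but not in norm, to $x\in M$. Put $v_j=(x_j-x)/2$ and fix $0\neq u\in M$. The pairs $(u\pm v_j)/2$ lie in $M$ and violate uniform stability for every frame.

## 3. Localizing an unsplit set

Suppose $\mathcal B$ is identified isometrically with its image in $X$ under a frame. Let $P_n:\mathcal B\to X$ be multiplication by $\chi_n$. These operators are compact contractions, $P_nx\to x$, and $\|P_nx\|$ is nondecreasing in $n$.

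In Hilbert space we use an orthonormal basis as the frame. The $P_n$ are then finite-rank orthogonal projections.

After passing to a subsequence, we always relabel it $(P_k)_{k\ge1}$ and set
$$P_k=0\quad(k\le0),\qquad Q_k=P_k-P_{k-1}.$$

**Lemma 3.** *Let $K$ be unsplit and let $\delta_k\downarrow0$ be positive. There is a subsequence $(P_k)$ such that each $x\in K$ has an index $m\ge1$ with*
$$\|P_{m-1}x\|\le\delta_m,\qquad \|x-P_kx\|\le\delta_k\quad\text{for all }k>m.\tag{3}$$

*Proof.* We choose the subsequence inductively so that
$$\min\{\|P_kx\|,\ \|x-P_{k+1}x\|\}\le\delta_{k+1}\qquad(x\in K).\tag{4}$$
Denote the original sequence by $(\tilde P_n)$. Suppose $P_k$ has been chosen and no later term can serve as $P_{k+1}$. Then for all large $n$ there is $x_n\in K$ with
$$\|P_kx_n\|>\delta_{k+1},\qquad\|x_n-\tilde P_nx_n\|>\delta_{k+1}.$$
Along a subsequence, $x_n$ converges weakly to some $u$. Compactness of $P_k$ gives $P_ku\ne0$. Since $K$ is unsplit, the convergence is in norm. But then
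$$\|x_n-\tilde P_nx_n\|\le2\|x_n-u\|+\|u-\tilde P_nu\|\to0,$$
a contradiction.

Given $x\in K$, let $m\geq 1$ be least with $\|P_mx\|>\delta_{m+1}$. Then $\|P_{m-1}x\|\le\delta_m$. For $k\ge m$ we have $\|P_kx\|>\delta_{k+1}$, so (4) gives the rest of (3). ∎

We will also use a simpler observation. If $K_1,K_2,\dots$ are compact, then $P_nx\to x$ uniformly on each of them. So a subsequence satisfies
$$\|x-P_kx\|\le\delta_k\qquad(x\in K_1\cup\dots\cup K_k).\tag{5}$$

## 4. The construction in Banach spaces

The next lemma is a version of the fact that every Banach space embeds in a space of continuous functions with stable phase retrieval [FOPT].

**Lemma 4.** *In any normed space, $d(u,v)\le3\sup_{\|\xi\|\le1}\big||\xi(u)|-|\xi(v)|\big|$.*

*Proof.* Let $s$ be the supremum. Then $\big|\|u\|-\|v\|\big|\le s$. Testing on functionals that vanish at $u$ and using Hahn–Banach, we find $c\in\mathbb F$ with $\|v-cu\|\le s$. Write $c=|c|\tau$ with $|\tau|=1$. Then $\|cu-\tau u\|=\big|\|cu\|-\|u\|\big|\le2s$. ∎

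Give $\mathcal B$ the equivalent norm $\|T_0x\|$ and regard it as a subspace of $X$. Rescale the vectors of $K$ to have norm one. An unsplit set remains unsplit, as one sees by passing to subsequences along which the scaling factors converge. Lipschitz stability is unaffected by rescaling.

Fix any subsequence $(P_k)$ and put
$$W=\sum_{j\ge1}2^{-j}P_j .$$
This is an injective compact contraction. Let $U$ be the unit ball of $X^*$. By solidity,
$$\|Wz\|\ge2^{-m}\|P_{m+1}z\|,\qquad\sum_{k>n}|\psi(Q_kz)|\le\|z-P_nz\|\quad(\psi\in U,\ n\geq0).\tag{6}$$

Let $Z=\mathbb F\oplus_1\mathbb F\oplus_1X$, and let $U'$ be the unit ball of $Z^*$. Give $U$ and $U'$ their weak\* topologies. Define $J_{k,\psi}:\mathcal B\to Z$ by
$$J_{k,\psi}z=\big(\psi(Q_kz),\ \psi(Q_{k+1}z),\ 2^{-k}Wz\big).$$
The new measurements are
$$\varphi_{k,\psi,\xi}=\xi\circ J_{k,\psi},\qquad(k,\psi,\xi)\in\Lambda':=\mathbb N\times U\times U'.$$
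The space $\Lambda'$ is σ-compact. The family is norm-continuous, because the adjoint of a compact operator is weak\*-to-norm continuous on bounded sets.

For a function $f$ on $\Lambda'$ put
$$\|f\|_Y=\sup_{\psi\in U}\ \sum_{k\geq 1}\ \sup_{\xi\in U'}|f(k,\psi,\xi)|.$$
Let $Y$ consist of the $f$ with $\|f\|_Y<\infty$ and $\|f\,1_{\{k>n\}}\|_Y\to0$. This is a solid Banach space. It is admissible because the sets $\{k\le n\}$ are compact and every compact set lies in one of them.

By (6), the new measurements define an operator $T':\mathcal B\to Y$ of norm at most $3$. Thus
$$T=(T_0,T'):\mathcal B\to X\oplus_\infty Y$$
is a Banach frame indexed by $\Lambda\sqcup\Lambda'$. A left inverse is obtained by applying that of $T_0$ to the first coordinate.

If $\Delta(x,y)=0$, Lemma 4 applied in $Z$ gives $Wy=\tau Wx$ with $|\tau|=1$. So this frame does phase retrieval.

**Lemma 5.** *Let $\|x\|=1$ and $m\ge1$. Suppose $\|x-P_kx\|\le8^{-k-2}$ for all $k>m$. Then the frame is $(12+9\cdot4^m)$-stable at $x$. If also $\|P_{m-1}x\|\le8^{-m-2}$, it is $12$-stable at $x$.*

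*Proof.* Fix $y\in\mathcal B$ and $\psi\in U$, and write $\Delta=\Delta(x,y)$. Lemma 4 gives unimodular $\tau_k$ such that
$$a_k:=\|J_{k,\psi}(y-\tau_kx)\|\quad\text{satisfy}\quad\sum_ka_k\le3\Delta.$$
We have $\|W(y-\tau_kx)\|\le2^ka_k$, and $\|Wx\|\ge2^{-m-1}$ by (6). Hence
$$|\tau_k-\tau_m|\le2^{m+1}(2^ka_k+2^ma_m).$$

Let $I=\{k\ge m+2\}$ under the first hypothesis, and $I=\mathbb N\setminus\{m,m+1\}$ under both. For $k\in I$,
$$\|Q_kx\|\le8^{-\max(k,m)-1}\le\tfrac18\,2^{-k}4^{-m}.$$
Put $z=y-\tau_mx$. For $k\in I$ we obtain
$$|\psi(Q_kz)|\le a_k+|\tau_k-\tau_m|\,\|Q_kx\|\le a_k+\tfrac14\big(2^{-m}a_k+2^{-k}a_m\big).$$
Also $|\psi(Q_mz)|+|\psi(Q_{m+1}z)|\le a_m$. Summing gives
$$\sum_{k\in I\cup\{m,m+1\}}|\psi(Q_kz)|\le\tfrac54\sum_ka_k\le4\Delta.$$

Under both hypotheses, this yields $|\psi(z)|\le4\Delta$. Under the first alone, we must add the term
$$|\psi(P_{m-1}z)|\le2^m\|Wz\|\le4^ma_m\le3\cdot4^m\Delta.$$

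The vector $z$ depends on $\psi$, but in all cases $\big||\psi(y)|-|\psi(x)|\big|\le|\psi(z)|$. Take the supremum of the left side over $\psi\in U$, and apply Lemma 4 in $X$. ∎

**End of the proof of Theorem A.** For 1⇒3, choose $(P_k)$ by Lemma 3 with $\delta_k=8^{-k-2}$, and apply the second part of Lemma 5. Returning to the original norm gives the constants $3B_0$ and $12/A_0$. The implication 3⇒2 is trivial. ∎

**Proof of Theorem B.2 for Banach frames.** Cover the normalized nonzero vectors of $E$ by compact sets $K_j$. Choose $(P_k)$ by (5) with $\delta_k=8^{-k-2}$, and apply the first part of Lemma 5. Stability at $0$ is the lower frame bound. ∎

## 5. The construction in Hilbert space

### Finite-dimensional input

The following is due to Xia, Xu and Xu [XXX]. We include a short proof. Put $c=1-\beta^{-2}$, so $c=2/\pi$ over $\mathbb R$ and $c=\pi/4$ over $\mathbb C$.

**Lemma 6.** *Let $g$ be a standard Gaussian vector in a finite-dimensional Hilbert space over $\mathbb F$. Then*
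$$\mathbb E\big(|\langle u,g\rangle|-|\langle v,g\rangle|\big)^2\ge\beta^{-2}d(u,v)^2.\tag{7}$$
*For each $\beta'>\beta$, the space has a finite frame with $\|T\|\le1$ and $d\le\beta'\Delta$ for all pairs.*

*Proof.* Let $F(\rho)=\mathbb E|G_1||G_2|$, where $G_1,G_2$ are standard $\mathbb F$-Gaussians with correlation $\rho\in[0,1]$. By the Hermite expansion (Mehler's formula), $F$ is a power series with nonnegative coefficients. Since $F(0)=c$ and $F(1)=1$, we have $F(\rho)\le c+(1-c)\rho$.

For nonzero $u,v$, take $\rho=|\langle u,v\rangle|/(\|u\|\|v\|)$. The left side of (7) equals
$$\|u\|^2+\|v\|^2-2\|u\|\|v\|F(\rho)\ \ge\ c(\|u\|-\|v\|)^2+(1-c)\,d(u,v)^2.$$
This proves (7), which is trivial if $u$ or $v$ vanishes.

Now take $M$ independent copies of $M^{-1/2}g$. By the uniform law of large numbers, $\|T\|\to1$ as $M\to\infty$, and $\Delta^2$ converges to the left side of (7) uniformly over orthogonal pairs with $\|u\|^2+\|v\|^2=1$. An inequality $d\le C\Delta$ that holds for orthogonal pairs holds for all pairs [AAFG, Theorem 2.1]. Take $M$ large and rescale. ∎

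### Gluing with almost no loss

Fix a subsequence $(P_k)$ and an integer $L>256$. For $k\ge1$ define
$$\Pi_k=P_k-P_{k-L},\qquad S_k=\frac1L\big(\Pi_k+2^{-k}P_k\big),\qquad\eta_k=2^{-k-L}.$$
Each $Q_j$ occurs in exactly $L$ of the $\Pi_k$. Therefore
$$\mathrm{Id}\le\sum_kS_k\le(1+1/L)\,\mathrm{Id}.\tag{8}$$
Put
$$D(x,y)^2=\sum_kd\big(S_k^{1/2}x,\,S_k^{1/2}y\big)^2,\qquad C_m=\sqrt L\,\big(2^{(m+1)/2}+3\big).$$
Note that $C_m$ does not depend on the subsequence.

In $D$, each index $k$ may use its own phase. The next lemma shows that this freedom gains almost nothing at a localized vector.

**Lemma 7.** *Let $\|x\|=1$ and $m\ge1$. Suppose $\|x-P_kx\|\le\eta_k$ for all $k>m$. Then for every $y\in H$:*

*(a) $d(x,y)\le C_mD(x,y)$.*

*(b) If also $P_{m-1}x=0$, then $D(x,y)^2\ge(1-16/\sqrt L)\,d(x,y)^2$.*

*Proof.* Note that $\|P_kx\|^2\ge1/2$ for $k>m$.

**(a)** Let $\tau_k$ be the optimal phase in the $k$-th term, and put
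$$a_k^2=\|\Pi_k(y-\tau_kx)\|^2+2^{-k}\|P_k(y-\tau_kx)\|^2 .$$
Then $\|a\|_{\ell^2}=\sqrt L\,D(x,y)$. Let $n=m+1$. For $k\ge n$ we have $\|P_n(y-\tau_kx)\|\le2^{k/2}a_k$, so
$$|\tau_k-\tau_n|\le2\cdot2^{k/2}(a_k+a_n).$$
For $k>n$ we have $\|Q_kx\|\le\eta_{k-1}\le2^{-k-1}$. Hence
$$\|Q_k(y-\tau_nx)\|\le a_k+|\tau_k-\tau_n|\,\|Q_kx\|\le2a_k+2^{-k/2}a_n.$$
Taking the $\ell^2$ norm over $k>n$ gives $\|(\mathrm{Id}-P_n)(y-\tau_nx)\|\le3\|a\|_{\ell^2}$. Together with $\|P_n(y-\tau_nx)\|\le2^{n/2}a_n$, this proves (a).

**(b)** After multiplying $y$ by a phase, write $y=tx+w$ with $t\ge0$ and $w\perp x$. Then
$$d^2:=d(x,y)^2=\|y-x\|^2=(1-t)^2+\|w\|^2.$$
Put $p_k=\langle S_kx,x\rangle$ and $b_k=\langle S_kw,x\rangle$. If $p_k=0$ then $b_k=0$, and we omit such indices from the quotients below. We claim that
$$\sum_k\frac{|b_k|^2}{p_k}\le\frac8L\|w\|^2.\tag{9}$$

From the definition of $S_k$,
$$\frac{|b_k|^2}{p_k}\le\frac2L\big(q_k+2^{-k}\|w\|^2\big),\qquad q_k:=\frac{|\langle w,\Pi_kx\rangle|^2}{\|\Pi_kx\|^2+2^{-k}\|P_kx\|^2}.$$
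For $k<m$ we have $p_k=0$. The other indices fall into three cases.

- If $k=m$ or $k=m+L$, then $q_k\le\|w\|^2$ by Cauchy–Schwarz.
- If $m<k<m+L$, then $\Pi_kx=P_kx$ and $\langle w,P_kx\rangle=-\langle w,x-P_kx\rangle$. So $q_k\le2\eta_k^2\|w\|^2$.
- If $k>m+L$, then $\|\Pi_kx\|\le\eta_{k-L}=2^{-k}$, and the denominator is at least $2^{-k-1}$. So $q_k\le2^{1-k}\|w\|^2$.

Thus $\sum q_k\le3\|w\|^2$, which proves (9). Since $\sum p_k\le2$, Cauchy–Schwarz also gives
$$\sum_k|b_k|\le4\|w\|/\sqrt L.\tag{10}$$

Now $\langle S_ky,x\rangle=tp_k+b_k$. Therefore
$$d\big(S_k^{1/2}x,S_k^{1/2}y\big)^2=\langle S_k(y-x),y-x\rangle-2r_k,\qquad r_k:=|tp_k+b_k|-\operatorname{Re}(tp_k+b_k).$$
By (8), $D(x,y)^2\ge d^2-2\sum r_k$.

Always $r_k\le2|b_k|$. When $tp_k>0$ we also have $r_k\le|b_k|^2/(2tp_k)$. This follows from the inequality
$$|a+b|\le\frac{|a+b|^2+a^2}{2a}=a+\operatorname{Re}b+\frac{|b|^2}{2a}\qquad(a>0).$$

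If $t\ge1/2$, then (9) gives $\sum r_k\le8d^2/L$. If $t<1/2$, then $\|w\|\le\frac14+\|w\|^2\le d^2$, and (10) gives $\sum r_k\le8d^2/\sqrt L$. In both cases (b) follows. ∎

### The frame

Choose $\beta'>\beta$ and $L>256$ so that
$$\gamma:=\beta'\,(1+1/L)^{1/2}\,(1-16/\sqrt L)^{-1/2}\le\beta+\varepsilon/2.$$
For each $k$, let $(f_{k,i})_i$ be a finite frame for $P_kH$ given by Lemma 6. Consider all the vectors
$$(1+1/L)^{-1/2}S_k^{1/2}f_{k,i}.$$
By (8), their frame operator $G$ satisfies $G\le\mathrm{Id}$. Adjoin the vectors $(\mathrm{Id}-G)^{1/2}e_j$, where $(e_j)$ is an orthonormal basis. The result is a discrete Parseval frame, and
$$D(x,y)\le\beta'(1+1/L)^{1/2}\Delta(x,y)\qquad(x,y\in H).$$

If $\Delta(x,y)=0$, then $d(P_kx,P_ky)=0$ for all $k$, so $d(x,y)=0$. Thus the frame does phase retrieval. It is $\gamma C_m$-stable at the vectors in Lemma 7(a), and $\gamma$-stable at those in Lemma 7(b). It remains to choose $(P_k)$.

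**Proof of Theorem B.2 for discrete Parseval frames.** Cover the normalized nonzero vectors of $E$ by compact sets $K_j$. Use (5) with $\delta_k=\eta_k$, and apply Lemma 7(a). ∎

**Proof of the existence statements in Theorem C.** If $K$ is relatively compact, use (5) with $K_j=\overline K$ and $\delta_k=\eta_k$. Lemma 7(b) then applies to every $x\in K$ with $m=1$.

For a general unsplit $K$, choose $t_m>0$ such that $\gamma C_mt\le\omega(t)$ for $0\le t\le t_m$. Next choose positive $\delta_m\downarrow0$ with
$$\delta_m\le\eta_m/2,\qquad(1+\gamma)\delta_m\le\varepsilon t_m/2.$$
Only now choose $(P_k)$, by Lemma 3.

Let $x\in K$ have index $m$, let $y\in H$, and write $\Delta=\Delta(x,y)$. If $\Delta\le t_m$, then
$$d(x,y)\le\gamma C_m\Delta\le\omega(\Delta).$$

If $\Delta>t_m$, put $x'=x-P_{m-1}x$. Then $\|x-x'\|\le\delta_m\le1/2$, and $x'/\|x'\|$ satisfies the hypotheses of Lemma 7(b). By homogeneity, the frame is $\gamma$-stable at $x'$. Hence
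$$d(x,y)\le\delta_m+\gamma\Delta(x',y)\le\gamma\Delta+(1+\gamma)\delta_m\le(\beta+\varepsilon)\Delta.$$
This proves (1). ∎

## 6. Sharpness

**Proof of Theorem C.1.** This is the lower bound of [XXX], for a general measure. Let $(x,y)$ be a Haar-random orthonormal basis of the two-dimensional subspace $E$.

For a unit vector $f\in E$, the pair $(|\langle x,f\rangle|,|\langle y,f\rangle|)$ has the following law. Over $\mathbb R$ it is that of $(|\cos\theta|,|\sin\theta|)$ with $\theta$ uniform. Over $\mathbb C$ it is that of $(\sqrt s,\sqrt{1-s})$ with $s$ uniform on $[0,1]$. In both cases $2\,\mathbb E|\langle x,f\rangle||\langle y,f\rangle|=c$. Consequently
$$\mathbb E\,\Delta(x,y)^2=(1-c)\int\|P_E\varphi_\lambda\|^2\,d\mu\le2\beta^{-2},$$
whereas $d(x,y)^2=2$. ∎

**Proof of Theorem C.2.** Let $(e_m)_{m\ge0}$ be orthonormal. For $m\ge1$ put
$$x_m=e_m+m^{-1/2}e_0,\qquad y_m=e_m-m^{-1/2}e_0.$$
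The set $K=\{x_m/\|x_m\|\}$ is a weakly null sequence, so it is unsplit. We have $d(x_m,y_m)=2m^{-1/2}$. For any $L^2$-frame, (2) gives
$$\frac{\Delta(x_m,y_m)}{d(x_m,y_m)}\le\sqrt m\,\|\chi_nTe_m\|+\|(1-\chi_n)Te_0\|.$$
Since $\chi_nT$ is Hilbert–Schmidt, the first term has lower limit zero as $m\to\infty$. The second tends to zero as $n\to\infty$. So the infimum of the ratios is zero. ∎

**Proof of Theorem C.3.** Write $H=\mathbb Fe\oplus\bigoplus_{m\ge1}E_m$ orthogonally, with $\|e\|=1$ and $\dim E_m=m$. Let $K$ consist of the normalizations of the vectors
$$x=z+2^{-m}e,\qquad z\in S_{E_m},\quad m\ge1.$$

Given a discrete frame $(\varphi_j)$, choose $z\in S_{E_m}$ orthogonal to $\varphi_1,\dots,\varphi_{m-1}$. With $y=z-2^{-m}e$,
$$\frac{\Delta(x,y)}{d(x,y)}\le\Big(\sum_{j\ge m}|\langle e,\varphi_j\rangle|^2\Big)^{1/2}\to0.$$
So no discrete frame is Lipschitz stable at $K$.

For $k\ge1$ let $D_k$ be the orthogonal projection onto $E_k$, and put
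$$D_0=\langle\cdot,e\rangle e+\sum_{k\ge1}2^{-k}D_k.$$
All these operators are Hilbert–Schmidt. Hence there are centred $\mathbb F$-Gaussian measures $\mu_k$ on $H$ with covariances $D_k^2$. Put the measure $\mu_k$ on $\{k\}\times H$, and set $\varphi_{k,h}=h$. This is an $L^2$-frame, since its frame operator $\sum_{k\geq0} D_k^2$ lies between $\mathrm{Id}$ and $2\,\mathrm{Id}$.

Let $x=z+2^{-m}e$ and $y\in H$. By (7), there are phases $\tau_k$ such that
$$a_k:=\|D_k(y-\tau_kx)\|\quad\text{satisfy}\quad\sum_{k\geq0} a_k^2\le\beta^2\Delta(x,y)^2.$$
Comparing components in $E_m$ gives $|\tau_0-\tau_m|\le2^ma_0+a_m$. Therefore
$$|\langle y-\tau_mx,e\rangle|\le a_0+2^{-m}|\tau_0-\tau_m|\le2a_0+a_m.$$
Also $\|D_k(y-\tau_mx)\|=a_k$ for every $k\ge1$. It follows that $d(x,y)^2\le6\beta^2\Delta(x,y)^2$. This frame is thus Lipschitz stable at $K$, and $K$ is unsplit by Theorem A. ∎

**Reflexivity cannot be dropped from Theorem B.1.** Consider the real space
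$$\mathcal B=\Big\{x\in\ell^1(\mathbb N_0):\sum_k x_k=0\Big\},$$
with the coordinate functionals and $X=\ell^1$. Let $K=\{x\in S_{\mathcal B}:x_k\ge0\text{ for }k\ge1\}$.

Take $x\in K$ and $y\in\mathcal B$, with the sign of $y$ chosen so that $y_0\le0$. Since $\sum_{k\ge1}|x_k|=|x_0|$,
$$\sum_{k\ge1}(|y_k|-y_k)=\sum_{k\ge1}|y_k|-|y_0|\le\Delta(x,y).$$
Hence $\|x-y\|\le2\Delta(x,y)$, so the frame is $2$-stable at $K$.

The set $K$ is closed, bounded, convex and not compact. Each nonempty relatively open subset contains a homothetic copy of $K$. By Baire's theorem, $K$ lies in no σ-compact set.

## 7. The short-time Fourier transform

We prove Theorem D. The map $V$ is an isometry. Both $d$ and $\Delta$ are unchanged when the same time-frequency shift is applied to both arguments.

**Sufficiency.** Let $x_j\in K$ and $\Delta(x_j,y_j)\to0$. It suffices to show that $d(x_j,y_j)\to0$ along some subsequence. After shifting and passing to a subsequence, $x_j\to x$ in norm. Then $|Vy_j|\to|Vx|$ in $L^2$, so $\|y_j\|\to\|x\|$.

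Along a further subsequence, $y_j\to y$ weakly, so $Vy_j\to Vy$ pointwise. Hence $|Vy|=|Vx|$, and $y=\tau x$ with $|\tau|=1$. The norms converge, so $y_j\to y$ in norm. Thus $d(x_j,y_j)\to0$.

**Necessity.** Assume uniform stability at $K$. We claim that
$$\kappa:=\inf_{x\in K}\|Vx\|_\infty>0.\tag{11}$$
Granting this, put
$$K_0=\{\pi(z)^{-1}x:\ x\in K,\ |Vx(z)|\ge\kappa/2\}.$$
The STFT is uniformly stable at $K_0$, so $K_0$ is unsplit by Theorem A. Every $u\in K_0$ satisfies $|\langle u,g\rangle|\ge\kappa/2$, so $K_0$ contains no weakly null sequence. It is therefore relatively compact. Since $K\subset\bigcup_z\pi(z)K_0$, its closure is the required set.

To prove (11), suppose $x_j\in K$ and $F_j=Vx_j$ satisfy $\|F_j\|_\infty\to0$. We cut $F_j$ along a bottleneck, in the spirit of the Cheeger bounds in [GR, FG].

*Step 1: finding the cut.* Let $\nu_j$ be the probability measure $|F_j|^2dz$. For every $R$,
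$$(\nu_j\otimes\nu_j)\{|z-z'|\le R\}\to0.$$
For a uniformly random unit vector $\theta\in\mathbb R^{2n}$, the probability that $|\theta\cdot u|\le2$ tends to zero as $|u|\to\infty$. By Fubini, there are unit vectors $\theta_j$ with
$$(\nu_j\otimes\nu_j)\{|\theta_j\cdot(z-z')|\le2\}\to0.$$
This quantity dominates $\big(\nu_j\{|\theta_j\cdot z-a|\le1\}\big)^2$ for every $a\in\mathbb R$. Covering wider slabs by finitely many such slabs gives
$$\sup_a\nu_j\{|\theta_j\cdot z-a|\le R\}\to0\qquad\text{for every }R.\tag{12}$$

*Step 2: the competitor.* Choose $a_j$ so that the hyperplane $\theta_j\cdot z=a_j$ bisects $\nu_j$. Put
$$s_j(z)=\operatorname{sign}(\theta_j\cdot z-a_j),\qquad y_j=V^*(s_jF_j).$$
Then $\langle y_j,x_j\rangle=\int s_j\,d\nu_j=0$, so $d(x_j,y_j)\ge1$. With $P=VV^*$ we have $PF_j=F_j$, and therefore
$$\Delta(x_j,y_j)\le\|P(s_jF_j)-s_jF_j\|_2=\|[P,s_j]F_j\|_2.$$

*Step 3: the commutator.* Let $h$ be a Schwartz function of norm one. Let $V_h$ be the STFT with window $h$, and put $P_h=V_hV_h^*$. Then $\|P-P_h\|\le2\|g-h\|_2$.

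The integral kernel of $P_h$ has modulus $k(z-z')$, where $k=|V_hh|\in L^1$. Minkowski's inequality gives
$$\|[P_h,s_j]F_j\|_2\le2\int k(w)\,\big(\nu_j\{z:|\theta_j\cdot z-a_j|\le|w|\}\big)^{1/2}\,dw.$$
The right side tends to zero by (12) and dominated convergence. Hence $\limsup_j\Delta(x_j,y_j)\le4\|g-h\|_2$.

Letting $h\to g$ gives $\Delta(x_j,y_j)\to0$. Since $d(x_j,y_j)\geq1$, this contradicts uniform stability and proves (11). ∎
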